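# Completeness of root functions for operator-differential expressions with rough coefficients: the sharp range of boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buterin proved completeness of the root functions of $\frac{d^m}{dx^m}((I+K)y^{(n)}+Cy)$ when $K$ has a continuous Volterra kernel vanishing on the diagonal and more than half of the $N=m+n$ boundary conditions are imposed at $0$. We remove both assumptions on the kernel, replace $I$ by any measurable coefficient bounded between positive constants, and require only $\lfloor N/2\rfloor$ conditions at $0$. We show that this number is optimal for every $N\ge4$. As a corollary, Shkalikov's completeness theorem holds with lower-order coefficients in the full Mirzoev–Shkalikov distribution classes.

## 1. Known and new results

All function spaces are on $[0,1]$. Let $N=m+n\ge2$ and

$$\ell y=\frac{d^m}{dx^m}\Big(By^{(n)}+\sum_{\nu<n}y^{(\nu)}(0)u_\nu\Big).\tag{1}$$

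Put $y_k=y^{(k)}$ for $k<n$. For $n\le k<N$, let $y_k$ be the derivative of order $k-n$ of the bracket in (1). These quasi-derivatives are required to be absolutely continuous. We study $\ell y=\lambda y$ with $l$ linearly independent conditions

$$\sum_k\alpha_{ik}y_k(0)=0,\qquad i=1,\dots,l,\tag{2}$$

and $N-l$ conditions

$$y_\sigma(1)+\int_0^1y_\sigma\,d\Phi_\sigma+\sum_k\beta_{\sigma k}y_k(0)=0,\qquad\sigma\in S.\tag{3}$$

Here $S\subset\{0,\dots,N-1\}$, $|S|=N-l$, and each $\Phi_\sigma$ has bounded variation and is continuous at $0$ and $1$. *Root functions* are eigenfunctions and associated functions.

### Previous results

* **Shkalikov** [2] proved completeness in $L_2$ for $y^{(N)}+\sum_{k\le N-2}p_ky^{(k)}$, $p_k\in L_1$, with irregular separated conditions. The result had been announced by Keldysh in 1951.
* **Khromov** [3, Theorem 4.6] proved completeness for a class of perturbations of rank less than $N/2$ of a Volterra operator. Near the diagonal, its kernel must have continuous mixed derivatives up to one of total order $N$, and must equal $(x-t)^{N-1}/(N-1)!+o((x-t)^N)$. An example of Matsnev shows that the number of derivatives cannot be lowered (see [1, §2.2]).
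* **Buterin** [1, Theorem 1] deduced from Khromov's theorem that the root functions of (1)–(3) are complete in $L_2$ under the following assumptions: $N/2<l<N$, $u_\nu\in L_1$, and $B=I+K$, where $K$ is a Volterra integral operator with a continuous kernel and $K(x,x)\equiv0$. This is the strongest result for (1) known to me.

### New results

A bounded operator $K$ on $L_p$, $1\le p\le\infty$, is *causal* if $f=0$ on $[0,x]$ implies $Kf=0$ on $[0,x]$. Let $\mathcal V_p$ be the class of causal operators satisfying

$$\sup_{|I|\le h}\|1_IK1_I\|_{L_p\to L_p}\to0\qquad(h\to0),$$

where $I$ runs over intervals. This class contains:

* all compact causal operators if $p<\infty$, since compact subsets of $L_p$ are uniformly $p$-integrable; in particular, $\mathcal V_2$ contains all Hilbert–Schmidt Volterra operators;
* Volterra operators with $|K(x,t)|\le k(x-t)$, $k\in L_1$;
* noncompact delay operators $k(x)f(x-h)$, with $k\in L_\infty$, $h>0$ and $f$ extended by zero.

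We also allow conditions more general than (3):

$$U_\sigma:=y_\sigma(1)+\sum_{k=0}^{N-1}\int_{[0,1]}y_k\,d\mu_{\sigma k}=0,\qquad\sigma\in S.\tag{4}$$

Here the $\mu_{\sigma k}$ are complex measures with $|\mu_{\sigma k}|([1-h,1])=o(h^{k-\sigma})$ as $h\to0$ for $k\ge\sigma$.

**Theorem A.** *Let $1\le p\le\infty$, $u_\nu\in L_p$ and $B=b+K$, where $K\in\mathcal V_p$ and $b$ is a positive measurable function with $b,1/b\in L_\infty$. Let*

$$\lfloor N/2\rfloor\le l\le N-1.$$

*Then the eigenvalues of problem (1), (2), (4) form a discrete set, and its root functions are complete in $L_q$ for every $1\le q<\infty$. (If $n=0$, we assume $p<\infty$ and take $q=p$.)*

Buterin's theorem is a special case with $b=1$ and $p=1$ (or $p=2$ if $n=0$). In [1], the restriction on $l$ is attributed to the method of proof. The next theorem shows that our range is exact, even for $B=I$.

**Theorem B.** *Let $1\le l<\lfloor N/2\rfloor$ and $n\ge1$. There is a problem (1)–(3), with $B=I$ and bounded $u_\nu$, whose eigenvalues form a discrete set and whose root functions have a closed span of infinite codimension in $L_2$.*

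Finally, consider the Mirzoev–Shkalikov expressions [4, 5]

$$\ell_{2n}y=\sum_{k=0}^n(p_ky^{(n-k)})^{(n-k)}+i\sum_{k=0}^{n-1}\big[(q_ky^{(n-k-1)})^{(n-k)}+(q_ky^{(n-k)})^{(n-k-1)}\big],$$

$$\ell_{2n+1}y=\sum_{k=0}^n(p_ky^{(n-k)})^{(n-k)}+i\sum_{k=0}^{n}\big[(q_ky^{(n-k+1)})^{(n-k)}+(q_ky^{(n-k)})^{(n-k+1)}\big].$$

In the even case assume $p_0>0$, $p_0^{\pm1}\in L_\infty$ and $p_k,q_k\in W_2^{-k}$. In the odd case assume $p_k\in W_1^{-k}$, $q_k\in W_1^{1-k}$, and that $q_0$ is nonvanishing with constant argument.

**Corollary C.** *Impose on $\ell_N$, in terms of its local quasi-derivatives, $l$ independent conditions at $0$ and $N-l$ two-point conditions whose parts at $1$ are independent. If $\lfloor N/2\rfloor\le l<N$, the root functions are complete in $L_q$, $1\le q<\infty$. For separated conditions this holds for all $0<l<N$.*

The corresponding result [1, Theorem 10] requires $l>N/2$, leading coefficient $1$, no term of order $N-1$, and continuous primitives of the other coefficients. Corollary C permits, for example, $p_k=\delta^{(k-1)}(x-\frac12)$.

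We do not treat unbounded or degenerate $p_0$. Nor does Theorem A contain Khromov's theorem, which also covers integral operators that do not come from (1).

**Method.** The reduction of completeness to a statement about Cauchy solutions, and the comparison of growth on different rays, go back to Shkalikov and Khromov. We replace asymptotic formulas by weighted estimates derived from positivity of compound matrices, a tool of Gantmacher–Krein theory (see [6]). These estimates are stable under causal perturbations. A cutoff argument then lowers the growth rate in finitely many steps.

Throughout, $J=\lfloor N/2\rfloor$, and $c,C$ are positive constants independent of the large parameter $\rho$.

## 2. Reduction to a system

**Lemma 1.** *Let $K\in\mathcal V_p$ and $\varepsilon>0$. There is $s>0$ such that*

$$\|e^{-\psi}Kf\|_p\le\varepsilon\|e^{-\psi}f\|_p$$

*whenever $\psi(x)-sx$ is continuous and nondecreasing. For $b$ as in Theorem A, $(b+K)^{-1}=b^{-1}+R$ with $R\in\mathcal V_p$.*

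*Proof.* Any causal $K_0$ satisfies $\|1_{[0,t]}K_0f\|_p\le\|K_0\|\,\|1_{[0,t]}f\|_p$. Hence $\|e^{-\psi}K_0e^\psi\|\le\|K_0\|$ for continuous nondecreasing $\psi$. Indeed, for $p<\infty$, write $e^{-p\psi(x)}=\nu([x,1])$ with a measure $\nu\ge0$ and integrate the $p$-th powers against $d\nu(t)$. For $p=\infty$, use $\|e^{-\psi}f\|_\infty=\sup_te^{-\psi(t)}\|1_{[0,t]}f\|_\infty$.

Divide $[0,1]$ into $M$ equal intervals $I_i$. The blocks $1_{I_i}K1_{I_k}$ vanish for $i<k$. Those with $i=k$ and those with $i=k+1$ form two causal operators, each of norm at most $\varepsilon/3$ if $M$ is large. After conjugation by $e^{-\psi}$, the other blocks have total norm at most $M^2e^{-s/M}\|K\|$. This is below $\varepsilon/3$ for large $s$.

It follows that $B=b+K$ has a causal inverse, given by a Neumann series in a weighted norm. Finally, $R=-b^{-1}KB^{-1}$, and causality gives $1_IR1_I=-b^{-1}(1_IK1_I)B^{-1}1_I$. ∎

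We now define a class of systems. Let $a$ be positive and measurable, with $a^{\pm1}\in L_\infty$. Fix $r\in\{0,\dots,N-1\}$, and put $a_r=a$ and $a_k=1$ for $k\ne r$. Let $R_k\in\mathcal V_p$. For $i\le k$, let $Q_{ki}:C[0,1]\to L_1$ be linear maps with

$$|(Q_{ki}y)(x)|\le\Theta(x)\max_{[0,x]}|y|,\qquad\Theta\in L_1.$$

For $Y=(y_0,\dots,y_{N-1})$ set

$$(\mathcal A_\lambda Y)_k=(a_k+R_k)y_{k+1}+\sum_{i\le k}Q_{ki}y_i,\qquad y_N:=\lambda y_0.$$

Then

$$\|1_{[0,x]}\mathcal A_\lambda Y\|_1\le C(1+|\lambda|)\max_{[0,x]}|Y|.\tag{5}$$

Let $V\subset\mathbb C^N$ be a subspace of dimension $d$, and let $U=(U_\sigma)_{\sigma\in S}$ be as in (4), with $|S|=d$. Consider

$$Y'=\mathcal A_\lambda Y,\qquad Y(0)\in V,\qquad U(Y)=0.\tag{6}$$

Its root vectors are the members of chains that satisfy the boundary conditions and $Y_i'=\mathcal A_\lambda Y_i+(\partial_\lambda\mathcal A_\lambda)Y_{i-1}$, with $Y_{-1}=0$. For $f\in L_1$ write

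$$F(Y)=\int_0^1fy_0\,dx.$$

**Theorem D.** *If $1\le d\le\lceil N/2\rceil$, the eigenvalues of (6) form a discrete set. If, in addition, $F$ vanishes on all root vectors, then $f=0$.*

*Deduction of Theorem A.* If $n\ge1$, then with $y_N=\ell y$,

$$y_{n-1}'=B^{-1}y_n-\sum_{\nu<n}y_\nu(0)B^{-1}u_\nu,$$

and $y_k'=y_{k+1}$ for the other $k$. By Lemma 1, the problem has the form (6) with $a=1/b$ and $d=N-l$. Its root functions are the components $y_0$ of the root vectors. Since $L_q^*\subset L_1$, Theorem D gives completeness.

If $n=0$, then $y_0=By$ and $y_{N-1}'=\lambda B^{-1}y_0$. Apply Theorem D, followed by the isomorphism $B^{-1}$ of $L_p$. ∎

*Deduction of Corollary C.* By the regularization of [4, 5], in the form given in [1, Theorem 8], the equation $\ell_Ny=\lambda y$ is a system of our type. Here $R_k=0$, the $Q_{ki}$ are multiplications by $L_1$ functions, and the exceptional coefficient is $1/p_0$ or $1/(2iq_0)$. A constant phase in this coefficient is removed by multiplying $y_n,\dots,y_{N-1}$ and $\lambda$ by that phase.

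Other choices of local quasi-derivatives differ by invertible triangular transformations [1, Theorem 9]. Gaussian elimination puts the two-point conditions into the form (4). For separated conditions, the substitution $y_k(x)\mapsto(-1)^ky_k(1-x)$, $\lambda\mapsto(-1)^N\lambda$ exchanges $l$ and $N-l$. ∎

## 3. The model system

Put

$$\gamma_k=\cos\frac{k\pi}N,\qquad\tau(x)=\int_0^xa(t)^{1/N}\,dt.$$

Fix $1\le j\le\lceil N/2\rceil$ and $\omega=(-1)^{j-1}$. Define the matrix $A(x)$ by

$$(AW)_k=a_kw_{k+1},\qquad w_N:=\omega w_0.$$

For $\rho\ge2$, let $T(x,t)$ be the evolution matrix of $W'=\rho AW$. Fix index sets $S_0,S$ with $|S_0|=N-j$ and $|S|=j$, and set

$$E^+(x)=T(x,0)\{W:w_k=0,\ k\in S_0\},\qquad E^-(x)=T(x,1)\{W:w_k=0,\ k\in S\}.$$

**Lemma 2.** *The spaces $E^\pm(x)$ are complementary. Let $P^\pm(x)$ be the associated projections, and put*

$$G(x,t)=\begin{cases}T(x,t)P^-(t),&t<x,\\-T(x,t)P^+(t),&t>x.\end{cases}$$

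*For large $\rho$, the estimate*

$$\|G(x,t)\|\le Ce^{\phi(x)-\phi(t)-c\rho|x-t|}\tag{7}$$

*holds with the following weights.*

*(a) For each $\kappa>0$ in $(\gamma_{j+1},\gamma_{j-1})$, it holds with a piecewise linear $\phi=\phi_\rho$ such that $\phi(0)=0$, $\phi'\ge c\rho$, and $\phi=\kappa\rho\tau+o(\rho)$ uniformly.*

*(b) If $j=J$, it also holds with $\phi=0$.*

*Proof.* For $t\le x$, write $L=\rho(x-t)$ and let $s_1\ge\dots\ge s_N$ be the singular values of $T=T(x,t)$. All estimates in Steps 1–3 are uniform in $t,x,\rho$.

**Step 1: positivity.** The exterior power $\Lambda^jT$ solves a linear system with matrix $\rho A^{[j]}$. In the basis $e_{k_1}\wedge\dots\wedge e_{k_j}$, $k_1<\dots<k_j$, the matrix $A^{[j]}$ moves one index down by one, modulo $N$, to a vacant place. The move $0\to N-1$ has sign $\omega(-1)^{j-1}=1$. Thus $c\Gamma\le A^{[j]}\le C\Gamma$ entrywise, where $\Gamma$ is the adjacency matrix of the graph of these moves.

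This graph is strongly connected. Downward moves lead from $\{N-j,\dots,N-1\}$ to any subset, and from any subset to $\{0,\dots,j-1\}$. A block of consecutive residues can be rotated.

By the Peano–Baker series,

$$e^{cL\Gamma}\le\Lambda^jT\le e^{CL\Gamma}$$

entrywise. So for $1\le L\le2$, all entries of $\Lambda^jT$ lie in a fixed interval $[1/C,C]$. For $L\ge1$, the matrix $\Lambda^jT$ is a product of $\lfloor L\rfloor$ such matrices. The first and last factors show that all its entries are comparable to its norm.

By Birkhoff's theorem [7], matrices with entries in $[1/C,C]$ contract Hilbert's projective metric by a fixed factor less than $1$. Hence the cross-ratios of the entries of $\Lambda^jT$ tend to $1$ as $L\to\infty$, and its $2\times2$ minors are $o(\|\Lambda^jT\|^2)$. Its two largest singular values are $s_1\cdots s_j$ and $s_1\cdots s_{j-1}s_{j+1}$. Therefore

$$s_j/s_{j+1}\to\infty\qquad(L\to\infty).\tag{8}$$

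**Step 2: the projections.** Let

$$\xi(x)=\Lambda^jT(x,0)e_{S_0^c},\qquad\eta(x)=(\Lambda^jT(1,x))^{\mathsf T}e_S,$$

where $e_S$ is the basis $j$-vector with index set $S$. These $j$-vectors represent $E^+(x)$ and $E^-(x)^\perp$. Both have nonnegative coordinates. Since $\rho x\ge1$ or $\rho(1-x)\ge1$, at least one of them has mutually comparable coordinates. Thus $\langle\xi,\eta\rangle\ge c|\xi||\eta|$.

The ratio $\langle\xi,\eta\rangle/(|\xi||\eta|)$ is the product of the cosines of the principal angles between $E^+$ and $(E^-)^\perp$. It follows that $E^\pm$ are complementary and $\|P^\pm\|\le C$.

Step 1 also gives $|\xi(x)|\ge c\,s_1\cdots s_j|\xi(t)|$; for $L\le1$ this is trivial. If $v\in E^-(t)$, transversality gives

$$c|\xi(x)||Tv|\le|\xi(x)\wedge Tv|\le s_1\cdots s_{j+1}|\xi(t)||v|.$$

If $v\in E^+(t)$ is a unit vector, extend it to an orthonormal basis of $E^+(t)$ to obtain $|\xi(x)|\le|Tv|\,s_1\cdots s_{j-1}|\xi(t)|$. Consequently,

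$$\|T(x,t)P^-(t)\|\le C_0s_{j+1},\qquad\|T(t,x)P^+(x)\|\le C_0/s_j.\tag{9}$$

**Step 3: expansion.** We claim that, as $L\to\infty$,

$$s_j\to\infty,\qquad\text{and}\quad s_{j+1}\to0\ \text{ if }j=J.\tag{10}$$

Use $\rho x$ as the independent variable, and put $v=w_{(r+1)\bmod N}$. Up to signs and order, the coordinates of $W$ are $v,v',\dots,v^{(N-1)}$, and $v^{(N)}=\omega av$. The bilinear form

$$[v,\tilde v]=\sum_{k=0}^{N-1}(-1)^kv^{(k)}\tilde v^{(N-1-k)}$$

has an orthogonal matrix. On solutions its derivative is $(1-(-1)^N)\omega av\tilde v$.

If $N$ is even, $T$ preserves this form, so $s_ks_{N+1-k}=1$. Hence $s_js_{j+1}\ge1$, with equality for $j=J$. Now (8) implies (10).

If $N$ is odd, consider $\mathfrak q=\omega[v,v]$ on real solutions. This quadratic form has eigenvalues $\pm1$. Its middle term shows that its positive index $\nu$ is whichever of $(N\pm1)/2$ has the parity of $j$. Thus $j\le\nu$, with equality if $j=J$.

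We have $\mathfrak q'=2av^2$. Since $|v^{(N)}|\le C|v|$, the Sobolev interpolation inequality gives $\max_I|W|^2\le C\int_Iv^2$ on unit intervals $I$. So $\mathfrak q$ increases across $I$ by at least $c\max_I|W|^2\ge c\max_I|\mathfrak q|$. Solutions starting in the positive eigenspace therefore grow exponentially forwards. Those starting in the negative eigenspace grow exponentially backwards. By the minimax principle, $s_\nu\to\infty$ and $s_{\nu+1}\to0$. This proves (10).

**Step 4: the weights.** Take a large fixed $L_0$, and divide $[0,1]$ into equal blocks $I$ with $L_0\le\rho|I|\le2L_0$. Write $s_k(I)$ for the singular values of the evolution across $I$. Call a number $m_I$ *admissible* if

$$1+\log(C_0s_{j+1}(I))\le m_I\le\log(s_j(I)/C_0)-1.$$

Suppose that $\phi$ is linear on each block and has admissible increments. These increments are bounded in terms of $L_0$. Since $T(x,t)P^\pm(t)=P^\pm(x)T(x,t)$, multiplying (9) over the whole blocks between $t$ and $x$ gives (7). The two partial blocks affect only the constant.

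By (8) and (10), for large $L_0$ every block has an admissible $m_I\ge1$. If $j=J$, the value $0$ is also admissible. This proves (b).

For (a), suppose first that $a$ is constant on $I$. A diagonal similarity with bounded condition number turns $A$ into $a^{1/N}$ times an orthogonal matrix, whose eigenvalues are the $N$-th roots of $\omega$. The $j$-th and $(j+1)$-th largest real parts of these roots are $\gamma_{j-1}$ and $\gamma_{j+1}$. Thus

$$\log s_j(I)=\gamma_{j-1}\rho|I|a^{1/N}+O(1),\qquad\log s_{j+1}(I)=\gamma_{j+1}\rho|I|a^{1/N}+O(1),$$

with errors bounded independently of $L_0$. Fix $L_0$ so large that $m_I=\kappa\rho\int_Ia^{1/N}$ is at least $2$ and is admissible with margin $1$.

For general $a$, let $a_I$ be its mean on $I$. By Gronwall's inequality there is $\delta>0$ such that the same formula gives an admissible $m_I\ge1$ whenever $\rho\int_I|a-a_I|\le\delta$. Since $\sum_I\int_I|a-a_I|\to0$ as $\rho\to\infty$, only $o(\rho)$ blocks violate this condition. On those blocks choose any admissible $m_I\ge1$. The resulting $\phi$ satisfies (a). ∎

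## 4. Estimates for the full system

By a *$j$-sector* we mean a set

$$\{\lambda=(-1)^{j-1}\rho^Ne^{i\theta}:\ \rho\ge\rho_0,\ |\theta|\le\theta_0\},\qquad\theta_0>0.$$

**Lemma 3.** *Let $1\le j\le\lceil N/2\rceil$ and $\dim V=|S|=j$. Take either alternative of Lemma 2; in alternative (b), assume $U_\sigma(Y)=y_\sigma(1)$. For $\lambda$ in some $j$-sector and $g\in L_1^N$, the problem*

$$Y'=\mathcal A_\lambda Y+g,\qquad Y(0)\in V,\qquad U(Y)=\mathbf d$$

*has a unique solution. With the corresponding weight $\phi$,*

$$\|e^{-\phi}y_k\|_\infty\le C\rho^k\big(\|e^{-\phi}g\|_1+e^{-\phi(1)}|\mathbf d|\big).\tag{11}$$

*In alternative (b), if $\mathbf d=0$ and $g\in L_p^N$, then also*

$$\|y_0\|_p\le C\rho^{-1}\|g\|_p.\tag{12}$$

*Proof.* By elimination, $V$ is given by equations $y_k(0)=\sum_{i<k}\alpha'_{ki}y_i(0)$ for $k$ in a set $S_0$ of size $N-j$. Put $w_k=\rho^{-k}y_k$. The problem becomes

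$$W'=\rho AW+\rho\mathcal RW+\mathcal QW+\tilde g,$$

$$W(0)|_{S_0}=\mathcal B_0W,\qquad W(1)|_S=\mathcal B_1W+\tilde{\mathbf d},$$

where $|\tilde g|\le|g|$ and $|\tilde{\mathbf d}|\le|\mathbf d|$. The nonzero entries of $\mathcal R$ are $R_0,\dots,R_{N-2}$ and $\omega(e^{i\theta}R_{N-1}+(e^{i\theta}-1)a_{N-1})$. Moreover,

$$|\mathcal QW(x)|\le C\Theta(x)\max_{[0,x]}|W|,\qquad|\mathcal B_0W|\le C\rho^{-1}|W(0)|,$$

$$(\mathcal B_1W)_\sigma=-\sum_k\rho^{k-\sigma}\int w_k\,d\mu_{\sigma k}.$$

Given $\varepsilon>0$, use Lemma 1 to choose $s$ and $\theta_0$ so that $\|e^{-\psi}\mathcal Re^\psi\|_{L_p\to L_p}\le\varepsilon$ for $\psi=\phi+sx$. For large $\rho$, (7) holds with $\psi$ in place of $\phi$, with $c$ halved and $C$ unchanged. Define

$$X(W)=\|e^{-\psi}W\|_\infty,\qquad Z(W)=\rho^{1/p}\|e^{-\psi}W\|_p.$$

The model problem $W'=\rho AW+h$, $W(0)|_{S_0}=\mathbf d_0$, $W(1)|_S=\mathbf d_1$ has the unique solution

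$$\mathcal G(h,\mathbf d_0,\mathbf d_1)(x)=\int_0^1G(x,t)h(t)\,dt+G(x,0)\mathbf d_0-G(x,1)\mathbf d_1,$$

where the boundary vectors are padded with zeros. By (7) and Young's inequality, this solution satisfies

$$X+Z\le C\Big(\min\{\|e^{-\psi}h\|_1,\ \rho^{1/p-1}\|e^{-\psi}h\|_p\}+|\mathbf d_0|+e^{-\psi(1)}|\mathbf d_1|\Big).\tag{13}$$

Our problem is the equation $W=\mathcal G(\tilde g,0,\tilde{\mathbf d})+\mathcal TW$ in $C[0,1]^N$, where

$$\mathcal TW=\mathcal G(\rho\mathcal RW+\mathcal QW,\mathcal B_0W,\mathcal B_1W).$$

We estimate the four contributions to $\mathcal TW$.

* By (13), $\rho\mathcal RW$ contributes at most $C\varepsilon Z(W)$ to $X+Z$.
* As $\psi$ is nondecreasing, $e^{-\psi}|\mathcal QW|\le C\Theta X(W)$. This term contributes at most $CX(W)$ to $Z$. It contributes $o(1)X(W)$ to $X$, because $\sup_x\int e^{-c\rho|x-t|}\Theta(t)\,dt\to0$.
* The term $\mathcal B_0W$ contributes $O(\rho^{-1})X(W)$ to $X+Z$.
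* In alternative (b), $\mathcal B_1=0$. In alternative (a),
$$e^{-\psi(1)}|\mathcal B_1W|\le X(W)\sum_{\sigma,k}\rho^{k-\sigma}\int e^{-c\rho(1-x)}\,d|\mu_{\sigma k}|=o(1)X(W).$$
For $k<\sigma$ the last step is immediate. For $k\ge\sigma$, write the integral as $\int_0^\infty e^{-t}|\mu_{\sigma k}|([1-t/(c\rho),1])\,dt$, and use the hypothesis in (4) and dominated convergence.

Thus, with $C_1$ independent of $\varepsilon$ and $s$,

$$X(\mathcal TW)\le C_1\varepsilon Z(W)+o(1)X(W),\qquad Z(\mathcal TW)\le C_1\varepsilon Z(W)+C_1X(W).$$

Put $\delta=1/(4C_1)$, and fix $\varepsilon$ with $C_1\varepsilon(1+\delta)\le\delta/2$. For large $\rho$, the operator $\mathcal T$ has norm at most $1/2$ with respect to $X+\delta Z$. This gives existence and uniqueness. Since $s$ is now fixed, (13) gives (11) and (12). ∎

**Lemma 4.** *For every $\lambda\in\mathbb C$, the Cauchy problem $Y'=\mathcal A_\lambda Y+g$, $Y(0)=v$, has a unique solution. It is entire in $\lambda$, and*

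$$\|Y\|_\infty\le Ce^{C|\lambda|^{1/N}}(|v|+\|g\|_1).$$

*Proof.* For large $\rho$ and $|\lambda|\le\rho^N$, repeat the preceding proof with $\omega=\lambda/\rho^N$, $\theta=0$, $\mathcal B_0=\mathcal B_1=0$, and all data prescribed at $0$. The kernel $G=T(x,t)1_{t<x}$ satisfies (7) with $\phi=C\rho x$. The Neumann series is analytic in $\lambda$ and converges uniformly on this disk. Taking $\rho=\max(\rho_0,|\lambda|^{1/N})$ gives the bound. ∎

Write $\mathcal S_\lambda g$ for the solution with $v=0$, and $\mathcal Y_\lambda v$ for the solution with $g=0$.

## 5. Proof of Theorem D

We use two consequences of the Phragmén–Lindelöf principle [8]. Let $E$ be entire of order at most $1/N$.

**(PL1)** If $E\to0$ at infinity in a sector of positive opening, then $E=0$. Indeed, the complementary sector has opening less than $2\pi$ and the order is at most $1/2$, so $E$ is bounded.

**(PL2)** Let $N\ge3$ and $t\ge0$. If $|E(\lambda)|\le Me^{t|\lambda|^{1/N}}$ on a ray from $0$, then $|E(\lambda)|\le Me^{t|\lambda|^{1/N}/\gamma_1}$ everywhere. To see this, rotate the ray to the negative axis and apply the principle to $E(\lambda)e^{-t\lambda^{1/N}/\gamma_1}$ in the slit plane.

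**Proposition 5.** *Let $v\ne0$. If $F(\mathcal Y_\lambda v)=0$ for all $\lambda$, then $f=0$.*

*Proof.* Suppose that $f\ne0$, and let $x_*>0$ be the right endpoint of its essential support. Write $\rho=|\lambda|^{1/N}$.

Set $V_1=\mathbb Cv$, and for $1<j\le J$ choose any $V_j$ of dimension $j$. Let $\mathcal S^j_\lambda g$ be the solution from Lemma 3 with $Y(0)\in V_j$ and $y_0(1)=\dots=y_{j-1}(1)=0$.

*Claim.* For each $j\le J$ there is $x_j\in[0,x_*)$ such that, in some $j$-sector,

$$|F(\mathcal S_\lambda g)-F(\mathcal S^j_\lambda g)|\le Ce^{-c\rho}\|g\|_1\qquad\text{whenever }\operatorname{supp}g\subset[x_j,1].\tag{14}$$

For $j=1$, take $x_1=0$. The two solutions differ by a multiple of $\mathcal Y_\lambda v$, so the left side is zero.

Assume (14) for some $j<J$. Then $N\ge4$ and $\gamma_{j+1}\ge0$. Since $\gamma_1\gamma_j=(\gamma_{j+1}+\gamma_{j-1})/2$, we can choose

$$\gamma_{j+1}<\kappa<\kappa'<\gamma_1\gamma_j<\gamma_{j-1}.$$

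Put $D=\tau(x_*)-\tau(x_j)$. For $g$ supported in $[x_j,1]$, estimate (11) with rate $\kappa$ gives

$$|F(\mathcal S_\lambda^jg)|\le Ce^{\phi(x_*)-\phi(x_j)}\|g\|_1\le Ce^{\kappa'D\rho}\|g\|_1.$$

By (14), the same bound holds for $F(\mathcal S_\lambda g)$ on the central ray of the sector. Put $\alpha=\kappa'/\gamma_1<\gamma_j$. Lemma 4 and (PL2) yield

$$|F(\mathcal S_\lambda g)|\le Ce^{\alpha D\rho}\|g\|_1\qquad(\lambda\in\mathbb C,\ \operatorname{supp}g\subset[x_j,1]).\tag{15}$$

Choose $\beta\in(\alpha,\gamma_j)$, and then points $x_j<x'<x_{j+1}<x_*$ such that

$$\beta\big(\tau(x_{j+1})-\tau(x')\big)>\alpha D.$$

The rate $\beta$ is positive and lies in $(\gamma_{j+2},\gamma_j)$, so it is allowed in Lemma 3 for the index $j+1$. Let $\operatorname{supp}g\subset[x_{j+1},1]$ and $Y=\mathcal S^{j+1}_\lambda g$. By (11),

$$\max_{[0,x']}|Y|\le C\rho^{N-1}e^{\phi(x')-\phi(x_{j+1})}\|g\|_1\le Ce^{-(\alpha D+c)\rho}\|g\|_1.\tag{16}$$

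Take a smooth $\chi$ equal to $1$ on $[0,x_j]$ and to $0$ on $[x',1]$. Since $\chi g=0$,

$$h:=(\chi Y)'-\mathcal A_\lambda(\chi Y)=\chi'Y+\chi\mathcal A_\lambda Y-\mathcal A_\lambda(\chi Y).$$

By (5), $h$ vanishes on $[0,x_j]$ and $\|h\|_1\le C\rho^N\max_{[0,x']}|Y|$. The function $(1-\chi)Y$ has zero initial data, so it equals $\mathcal S_\lambda(g-h)$. Hence

$$\mathcal S_\lambda g-Y=\mathcal S_\lambda h-\chi Y.$$

Applying (15) to $h$ and using (16) proves (14) for $j+1$. The claim follows.

Now let $g$ be bounded and supported in $[x_J,1]$. Apply Lemma 3 with $j=J$ and $\phi=0$. By (11) and (12), the zeroth component of $\mathcal S^J_\lambda g$ is uniformly bounded and tends to zero in measure. Thus $F(\mathcal S^J_\lambda g)\to0$ in a sector. By (14) and (PL1), $F(\mathcal S_\lambda g)\equiv0$. By density, this holds for all integrable $g$ supported in $[x_J,1]$.

For $\psi\in C_c^\infty(x_J,1)$, put $Y=(\psi,0,\dots,0)$ and $g=Y'-\mathcal A_0Y$. Then $g$ is supported in $[x_J,1]$ and $Y=\mathcal S_0g$. Hence $\int f\psi=0$. So $f=0$ on $(x_J,1)$, contradicting $x_J<x_*$. ∎

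*Proof of Theorem D.* The map $\mathbf U(\lambda):V\to\mathbb C^d$, $v\mapsto U(\mathcal Y_\lambda v)$, is entire of order at most $1/N$. Since $d\le\lceil N/2\rceil$, we have $\gamma_{d-1}>0$. So Lemma 3 applies with $j=d$ and some $\kappa>0$, and $\mathbf U(\lambda)$ is invertible in a $d$-sector. The eigenvalues are the zeros of $\det\mathbf U$, and therefore form a discrete set.

For $\mathbf d\in\mathbb C^d$, consider the meromorphic function

$$\Psi(\lambda)=\mathcal Y_\lambda\mathbf U(\lambda)^{-1}\mathbf d.$$

It satisfies $\Psi'=\mathcal A_\lambda\Psi$, $\Psi|_{x=0}\in V$ and $U(\Psi)=\mathbf d$. Comparing Laurent coefficients shows that the coefficients of each principal part are root vectors.

Suppose that $F$ annihilates the root vectors. Then $F(\Psi(\lambda))$ is entire. As a quotient of entire functions of order at most $1/N$, it has order at most $1/N$ [8, Ch. I]. In the $d$-sector, (11) bounds the zeroth component of $\Psi$ by $Ce^{-c\rho(1-x)}$. Hence $F(\Psi(\lambda))\to0$ there, and (PL1) gives $F(\Psi)\equiv0$.

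Since $\mathbf d$ is arbitrary, $F(\mathcal Y_\lambda v)\equiv0$ for every $v\in V$. Proposition 5 gives $f=0$. ∎

## 6. Proof of Theorem B

Here $N\ge4$, and auxiliary notation starts afresh. The construction is related to the degenerate boundary conditions of Sadovnichii–Kanguzhin [9] and Akhtyamov [10]. The partial-fraction device in the even case goes back to Hamburger [11].

**Lemma 6.** *There exist:*

* *functionals $U_\sigma$, $\sigma\in S\subset\{0,\dots,N-1\}$, with $|S|=N-J+1$, each equal to $y^{(\sigma)}(1)$ plus a finite linear combination of values of $y^{(\sigma)}$ in $[0,1)$;*
* *an entire $L_2$-valued function $z(\mu)=\sum_kz_k\mu^k$ whose coefficients span an infinite-dimensional space;*
* *a function $\varphi\in L_\infty$,*

*such that $P(\mu)=\int_0^1z(\mu)\varphi\,dx$ is a nonzero polynomial, and*

$$\int_0^1z(\mu)\,(y^{(N)}-\mu y)\,dx=0\tag{17}$$

*for all $\mu\in\mathbb C$ and all $y\in W_2^N$ with $U_\sigma(y)=0$, $\sigma\in S$.*

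*Deduction of Theorem B.* Put

$$\ell y=y^{(N)}-y(0)\varphi.$$

This has the form (1) with $B=I$, where $-u_0$ is the $m$-fold integral of $\varphi$ from $0$ and the other $u_\nu$ vanish. We have $y_k(0)=y^{(k)}(0)$, and $y_k(x)-y^{(k)}(x)$ is a fixed function times $y(0)$. So the conditions $U_\sigma(y)=0$ have the form (3).

For $y$ satisfying them, put $\hat y(\mu)=\int z(\mu)y\,dx$. If $(\ell-\lambda)y=g$, then (17) gives

$$(\mu-\lambda)\hat y(\mu)=\hat g(\mu)+y(0)P(\mu).\tag{18}$$

Since $\hat y$ is entire, induction along a Jordan chain shows that, for every root function, $\hat y$ is zero or a polynomial of degree less than $\deg P$. Thus all $z_k$ with $k\ge\deg P$ annihilate the root functions. The codimension is therefore infinite, whatever the other $J-1$ boundary conditions are.

For $l=J-1$, choose these conditions to be $y^{(k)}(0)=0$, $1\le k<J$. If $y$ is an eigenfunction and $P(\lambda)\ne0$, then (18) forces $y(0)=0$. So $y^{(N)}=\lambda y$, and $y$ satisfies $J$ conditions at $0$ and any fixed $N-J$ of the conditions $U_\sigma(y)=0$. By Theorem A, such $\lambda$ form a discrete set. Hence the entire characteristic determinant of our problem is nonzero at some $\lambda_0$.

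For smaller $l$, replace the conditions with $l<k<J$ by

$$y^{(k)}(0)+\varepsilon y^{(\sigma_k)}(1)=0,$$

using distinct indices $\sigma_k\notin S$. After division by $\varepsilon$, these have the form (3). For small $\varepsilon\ne0$ the determinant remains nonzero at $\lambda_0$, so the eigenvalues remain discrete. ∎

### Proof of Lemma 6 for even $N$

Take $S=\{0,2,\dots,N-2\}\cup\{1\}$ and

$$U_\sigma(y)=y^{(\sigma)}(1)-(-1)^\sigma y^{(\sigma)}(0).$$

For $k\ge1$, write $[y]_k=\int_0^1y\sin2\pi kx\,dx$ and $\lambda_k=(2\pi ik)^N$. Integration by parts and the conditions with even $\sigma$ give $[y^{(N)}]_k=\lambda_k[y]_k$. So the series

$$y(x)-y(1-x)=4\sum_k[y]_k\sin2\pi kx$$

can be differentiated termwise, and $U_1(y)=0$ becomes $\sum_kk[y]_k=0$. Define

$$D(\mu)=\prod_{k\ge1}\Big(1-\frac\mu{\lambda_k}\Big),\qquad z(\mu)=D(\mu)\sum_{k\ge1}\frac{k\sin2\pi kx}{\mu-\lambda_k}.$$

The left side of (17) equals $-D(\mu)\sum_kk[y]_k=0$. Each $z(\lambda_k)$ is a nonzero multiple of $\sin2\pi kx$, so the coefficients of $z$ span an infinite-dimensional space.

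With $\omega=e^{2\pi i/N}$,

$$D\big((2\pi i\zeta)^N\big)=\prod_{\nu=0}^{N/2-1}\frac{\sin\pi\omega^\nu\zeta}{\pi\omega^\nu\zeta}.$$

On the circles $|w|=k+\frac12$ we have $|\sin\pi w|\ge ce^{\pi|\operatorname{Im}w|}$. Since $N\ge4$, the product has modulus at least $ce^{ck}$ on $|\zeta|=k+\frac12$. The residue theorem now gives

$$\frac1{D'(\lambda_k)}=O(e^{-ck}),\qquad\frac1{D(\mu)}=\sum_k\frac1{D'(\lambda_k)(\mu-\lambda_k)}.$$

Therefore $\varphi=2\sum_k\dfrac{\sin2\pi kx}{kD'(\lambda_k)}$ is bounded and gives $P\equiv1$. ∎

### Proof of Lemma 6 for odd $N=2J+1$

**The boundary conditions.** Let $\Pi$ be a closed regular $N$-gon centred at $0$, with a horizontal bottom side. Its vertices in the open left half-plane are $\zeta_i=\zeta_0\omega^{-i}$, $0\le i<J$, where $\omega=e^{2\pi i/N}$ and $\zeta_0$ is the left end of the bottom side. Their mirror images $\zeta_i+h_i=-\bar\zeta_i$ are also vertices.

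The segment $[\zeta_i,\zeta_i+h_i]$ is a side for $i=0$ and a diagonal for $i\ge1$. Thus $h_i>h_0$ for $i\ge1$. Choose $\Pi$ so small that $\sum_ih_i<1$.

Let $T_iy(x)=y(x-h_i)$. These operators commute. Define the $J\times J$ determinant

$$\Delta_\sigma=\det\big[\zeta_i^s-(\zeta_i+h_i)^sT_i\big]=\sum_i\big(\zeta_i^\sigma-(\zeta_i+h_i)^\sigma T_i\big)M_i,$$

with rows $s=0,\dots,J-2,\sigma$ and columns $i=0,\dots,J-1$. The cofactors $M_i$ are polynomials in the shifts and do not depend on $\sigma$.

For $\sigma\le J-2$, we have $\Delta_\sigma=0$. For $\sigma\in S:=\{J-1,\dots,N-1\}$, the constant term of $\Delta_\sigma$ is nonzero, being a nonzero multiple of a Vandermonde determinant with distinct nodes $\omega^{-s}$. Let $U_\sigma(y)$ be $(\Delta_\sigma y^{(\sigma)})(1)$ divided by this constant.

The constant terms $m_i$ of the $M_i$ are, up to sign, nonzero Vandermonde determinants. Since $\Delta_0=0$, they satisfy $\sum_im_i=0$.

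**The function $z$.** Put

$$C_s(\zeta)=\sum_{k\ge0}\frac{\mu^k\zeta^{kN+s}}{(kN+s)!},\qquad g=y^{(N)}-\mu y.$$

Direct differentiation gives

$$\frac d{dt}\sum_{s=0}^{N-1}C_s(\zeta_i+t)y^{(s)}(x-t)=-C_{N-1}(\zeta_i+t)g(x-t).$$

At every vertex $\zeta$ of $\Pi$, we have $C_s(\zeta)=\zeta^sE_s(\mu)$, with $E_s$ independent of the vertex. Integrate over $0\le t\le h_i$, apply $M_i$, set $x=1$, and sum over $i$. We obtain

$$\sum_{s\in S}E_s(\mu)(\Delta_sy^{(s)})(1)=\sum_i\int_0^{h_i}C_{N-1}(\zeta_i+t)(M_ig)(1-t)\,dt.$$

The right side has the form $\int z(\mu)g\,dx$. This defines an entire $z$ satisfying (17).

For a polynomial $H$, put

$$(\Lambda H)(t)=\sum_im_iH(\zeta_i+t),\qquad0\le t\le h_0,$$

and let $H_k(\zeta)=\zeta^{kN}/(kN)!$. Every nonconstant monomial in the $T_i$ shifts by at least $h_0$. Hence, for $k\ge1$,

$$z_{k-1}(1-t)=(\Lambda H_k)'(t)\quad(0<t<h_0),\qquad(\Lambda H_k)(0)=0.\tag{19}$$

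**The function $\varphi$.** We claim that, for some $k_0\ge1$,

$$\max_\Pi|H|\le C\|\Lambda H\|_\infty\qquad\text{for all }H\in\operatorname{span}\{H_k:k\ge k_0\}.\tag{20}$$

Such $H$ are invariant under rotation by $\omega$. Let $\Sigma$ be the union of the $N$ rotations of the half-side $\zeta_0+[h_0/2,h_0]$. The set

$$\mathcal K=\bigcup_{i\ge1}\big(\zeta_i+[h_0/2,h_0]\big)$$

is a compact subset of the interior of $\Pi$. Write $M=\max_\Pi|H|$ and $\delta=\max_\Sigma|H|$. Since $m_0\ne0$,

$$\delta\le C\big(\|\Lambda H\|_\infty+\max_{\mathcal K}|H|\big).$$

Each vertex is an endpoint of a component of $\Sigma$, and diagonals approach vertices nontangentially. So the harmonic measure of $\Sigma$ is at least some $\vartheta\in(0,1)$ on all the segments $\zeta_i+(0,h_0]$, $i\ge1$. The two-constants theorem gives $|H|\le\delta^\vartheta M^{1-\vartheta}$ there.

By the maximum principle and rotation invariance, $M$ is attained on the bottom side. Thus

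$$M\le C\big(\|\Lambda H\|_\infty+\delta^\vartheta M^{1-\vartheta}\big).$$

Young's inequality yields $M\le C(\|\Lambda H\|_\infty+\max_{\mathcal K}|H|)$, with $C$ independent of $k_0$. Since $H$ vanishes to order $k_0N$ at $0$, the Schwarz lemma, applied through a Riemann map, gives $\max_{\mathcal K}|H|\le\theta^{k_0N}M$ with a fixed $\theta<1$. Taking $k_0$ large proves (20).

By (19) and (20), the $z_k$ with $k\ge k_0-1$ are linearly independent. By (20) and Cauchy's estimate, the functional $\Lambda H\mapsto H^{(k_0N)}(0)$ is bounded in the uniform norm. The Hahn–Banach and Riesz theorems give a measure $\nu$ on $[0,h_0]$ with

$$\int\Lambda H_k\,d\nu=\delta_{k,k_0}\qquad(k\ge k_0).$$

Set $\varphi(1-t)=\nu([t,h_0])$ for $0<t<h_0$, and $\varphi=0$ elsewhere. By (19) and Fubini's theorem, $\int z_{k-1}\varphi\,dx=\int\Lambda H_k\,d\nu$. Thus $P$ is a polynomial of degree exactly $k_0-1$. ∎

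### Two other hypotheses that cannot be dropped

**Locality of the conditions at $0$.** Take $\ell y=y^{(N)}$ with the conditions of Lemma 6 and any $J-1$ local conditions at $0$. By (17), every $z_k$ annihilates the root functions. Reflection gives an incomplete problem with local conditions at $1$ and more than $N/2$ conditions at $0$, the latter being mirror images of (3). In this example every $\lambda$ is an eigenvalue.

**Positivity of $b$.** Let $\gamma$ be a smooth complex curve with $\gamma'\ne0$ and $\gamma(x_1)=\gamma(x_2)$ for some $x_1<x_2$. The expression $\big(\frac1{\gamma'}\frac d{dx}\big)^N$ has the form (1), with $m=0$, a smooth Volterra kernel, and the nonvanishing coefficient $b=(\gamma')^{-N}$. All its root functions are entire functions of $\gamma(x)$. They satisfy $\int_{x_1}^{x_2}y\gamma'\,dx=0$, so they are incomplete for any boundary conditions.
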